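\documentclass[12pt]{article}
\usepackage{amsthm, amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mad}{mad}

\title{A short proof for reconfiguring $10$-colorings of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $R_k(G)$ be the graph on the proper $k$-colorings of a graph $G$ in which two colorings are adjacent when they disagree on a single vertex.
Dvo\v{r}\'ak and Feghali (2020) proved that $R_{10}(G)$ has diameter at most $8n$ for every planar graph $G$ with $n$ vertices.
We give a short, self-contained proof that uses planarity only through Euler's bound on the number of edges.
The theorem therefore holds for all graphs of maximum average degree less than six.
\end{abstract}

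\section{Introduction and result}

All graphs are finite and simple. A \emph{$k$-coloring} of a graph $G$ gives each vertex a color from $\{1,\ldots,k\}$ so that adjacent vertices get different colors.
To \emph{recolor} a vertex is to change its color while keeping the coloring proper.
The $k$-colorings of $G$ are the vertices of the \emph{reconfiguration graph} $R_k(G)$, and two of them are adjacent if one arises from the other by recoloring one vertex.
This graph is the state space of the Glauber dynamics for colorings; the surveys~\cite{heuvel,nishimura} describe the background.

Recall that $G$ is \emph{$d$-degenerate} if each of its nonempty induced subgraphs has a vertex of degree at most $d$.
For such a graph, $R_{d+2}(G)$ is connected~\cite{dyer}. Cereceda~\cite{cereceda} conjectured that its diameter is at most quadratic in the number of vertices, and Bousquet and Heinrich~\cite{heinrich} proved a polynomial bound for each fixed $d$.
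Bousquet and Perarnau~\cite{BP} showed that $2d+2$ colors suffice for a linear bound, which for planar graphs means $12$ colors.
Dvo\v{r}\'ak and Feghali saved two of these colors.

\begin{theorem}[Dvo\v{r}\'ak and Feghali~\cite{DF1}]\label{thm:planar}
For every planar graph $G$ with $n$ vertices, the diameter of $R_{10}(G)$ is at most $8n$.
\end{theorem}

Their first proof~\cite{DF1} combines discharging with sixteen reducible configurations.
Their second proof~\cite{DF2}, the shortest we know of, is a precoloring extension argument along the outer face, with two list assignments and two phases of recoloring.
Both proofs also rely on Thomassen's theorem~\cite{thomassen} that every planar graph has an independent set whose removal leaves a $3$-degenerate graph.
Cranston~\cite{cranston} later obtained a linear bound for lists of size $10$, with a larger constant, again by discharging.

The purpose of this note is to derive Theorem~\ref{thm:planar} from a count of edges, with no configurations, no embedding and no appeal to Thomassen's theorem.
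Let $\mad(G)$ denote the largest average degree of a nonempty subgraph of $G$.
Planar graphs satisfy $\mad(G)<6$ by Euler's formula, so Theorem~\ref{thm:planar} is a special case of the following.

\begin{theorem}\label{thm:main}
If $\mad(G)<6$, then any two $10$-colorings of $G$ are joined by a walk in $R_{10}(G)$ that recolors each vertex at most eight times.
\end{theorem}

For comparison, a recent general result of Zheng and Lu~\cite{ZL} bounds the diameter of $R_{10}(G)$ by $O_\varepsilon(n\log n)$ when $\mad(G)\le 6-\varepsilon$.
If Thomassen's theorem is allowed, our argument becomes shorter still and improves $8n$ to $5n$ for planar graphs; see Remark~\ref{rem:five}.

\section{Outline of the proof}

We free the color $10$ and place it on a fixed independent set, then do the same with the color $9$, and are left with a $3$-degenerate graph and eight colors.
The following notion tells us when a color can be freed.

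For a graph $H$, a set $S\subseteq V(H)$ and a vertex $v\in S$, the \emph{cost} of $v$ is
\[
c_H(v,S)=\deg_H v+|N_H(v)\setminus S|.
\]
Thus a neighbor in $S$ contributes $1$ to the cost and a neighbor outside $S$ contributes $2$.
The set $S$ is \emph{$k$-cheap} in $H$ if it is nonempty and $c_H(v,S)<k$ for all $v\in S$.
A graph is \emph{$k$-reducible} if each of its nonempty induced subgraphs has a $k$-cheap set.

We need two facts about recoloring, proved in Section~\ref{sec:recolor}, and one about the structure of sparse graphs, proved in Section~\ref{sec:count}.

\begin{lemma}\label{lem:free}
If $H$ is $k$-reducible, then from every $(k+1)$-coloring of $H$ there is a walk in $R_{k+1}(H)$ to a $k$-coloring that recolors each vertex at most once.
\end{lemma}

\begin{lemma}[Bousquet and Perarnau~\cite{BP}]\label{lem:deg}
If $D$ is $3$-degenerate, then any two $8$-colorings of $D$ are joined by a walk in $R_8(D)$ that recolors each vertex at most four times.
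\end{lemma}

\begin{theorem}\label{thm:structure}
If $\mad(G)<6$, then $G$ is $9$-reducible, and it has disjoint independent sets $I$ and $J$ such that $G-I$ is $8$-reducible and $G-(I\cup J)$ is $3$-degenerate.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I$ and $J$ from Theorem~\ref{thm:structure} and let $D=G-(I\cup J)$.
Starting from any $10$-coloring of $G$, proceed as follows.
\begin{enumerate}
\item Apply Lemma~\ref{lem:free} to $G$ with $k=9$, so that the color $10$ disappears.
\item Give every vertex of $I$ the color $10$.
\item Apply Lemma~\ref{lem:free} to $G-I$ with $k=8$, so that the color $9$ disappears. Only the colors $1,\ldots,9$ are used, so there is no conflict with $I$.
\item Give every vertex of $J$ the color $9$.
\end{enumerate}
This recolors each vertex of $J$ at most three times and every other vertex at most twice.

Do this for both of the given colorings. The two results agree on $I\cup J$, where they use the colors $9$ and $10$, and they restrict to $8$-colorings of $D$.
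Hence Lemma~\ref{lem:deg} joins them by a walk that recolors only vertices of $D$.
In total, a vertex of $I\cup J$ is recolored at most $3+3=6$ times, and a vertex of $D$ at most $2+4+2=8$ times.
\end{proof}

Let us say which ideas are borrowed.
Freeing a color in order to place it on an independent set is a standard device, used in~\cite{feghali,DF1,DF2}, and so is lowering the degeneracy by deleting a greedily chosen independent set.
Lemma~\ref{lem:free} is essentially the easiest case of the once-only reducibility argument of~\cite{DF1}.
Cheap sets are a weighted variant of the islands of Esperet and Ochem~\cite{EO}, and the extremal choice in Lemma~\ref{lem:count} below is analogous to the way Dvo\v{r}\'ak and Norin~\cite{DN} find an island.
Our contribution is to notice that this easiest case suffices once the reducible set may be arbitrarily large, because such a set can then be found by counting, and that the same count yields the sets $I$ and $J$.

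\section{Recoloring}\label{sec:recolor}

In this section, giving a vertex the color it already has means doing nothing.
Both proofs are by induction on the number of vertices, and both statements are trivial for the graph with no vertices.

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $\alpha$ be a $(k+1)$-coloring of $H$ and let $S$ be a $k$-cheap set in $H$.
The graph $H-S$ is $k$-reducible. By induction, some walk $\sigma$ in $R_{k+1}(H-S)$ leads from the restriction of $\alpha$ to a $k$-coloring $\gamma$ and recolors each vertex at most once.

Starting from $\alpha$, treat the vertices $v\in S$ one at a time.
Give $v$ a color in $\{1,\ldots,k\}$ that differs from the current colors of all its neighbors, and also from $\gamma(u)$ for each $u\in N_H(v)\setminus S$.
This is possible because at most $c_H(v,S)<k$ colors are excluded.

Now perform $\sigma$. Each of its steps gives some vertex $u\notin S$ the color $\gamma(u)$, which no neighbor of $u$ in $S$ has.
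So the coloring of $H$ stays proper, and at the end it uses only the colors $1,\ldots,k$.
\end{proof}

For completeness, we include the look-ahead argument of Bousquet and Perarnau.

\begin{proof}[Proof of Lemma~\ref{lem:deg}]
Let $\alpha$ and $\beta$ be $8$-colorings of $D$, and let $v$ be a vertex of degree at most three.
By induction, the restrictions of $\alpha$ and $\beta$ to $D-v$ are joined by a walk that recolors each vertex at most four times.
At most twelve of its steps recolor a neighbor of $v$, so we can cut it into three consecutive, possibly empty, blocks with at most four such steps in each.

Perform the blocks in order. Before each block, give $v$ a color that no neighbor of $v$ currently has or receives during the block; at most $3+4=7$ of the eight colors are excluded.
After the last block, give $v$ the color $\beta(v)$. Then $v$ is recolored at most four times.
\end{proof}

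\section{Counting phase}\label{sec:count}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:count}
Every nonempty graph $H$ with $\mad(H)<6$ has a $9$-cheap set that contains a vertex of degree at most five in $H$.
\end{lemma}

\begin{proof}
For $X\subseteq V(H)$, let $e(X)$ be the number of edges with both ends in $X$.
Choose $X$ maximal under inclusion subject to
\begin{equation}\label{eq:X}
e(X)+\sum_{v\in X}\deg_H v\ge 9|X|;
\end{equation}
such a set exists, as the empty set satisfies~\eqref{eq:X}. Let $S=V(H)\setminus X$.

Since $e(X)\le 3|X|$, the degrees of the vertices of $X$ sum to at least $6|X|$.
The degrees of all vertices of $H$ sum to less than $6|V(H)|$, so some vertex of $S$ has degree at most five. In particular, $S$ is nonempty.

Adding a vertex $v\in S$ to $X$ increases the left side of~\eqref{eq:X} by $|N_H(v)\cap X|+\deg_H v=c_H(v,S)$, and the right side by $9$.
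The maximality of $X$ therefore gives $c_H(v,S)<9$.
\end{proof}

It remains to choose $I$ and $J$, which we do greedily.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $n=|V(G)|$ and $G_n=G$. For $i=n,\ldots,1$, use Lemma~\ref{lem:count} to choose a $9$-cheap set $S_i$ in $G_i$ and a vertex $v_i\in S_i$ of degree at most five in $G_i$, and let $G_{i-1}=G_i-v_i$.
Thus $G_i$ is the subgraph of $G$ induced by $v_1,\ldots,v_i$.

Now go through the vertices in the order $v_1,\ldots,v_n$. Put a vertex in $I$ if it has no earlier neighbor in $I$; failing that, put it in $J$ if it has no earlier neighbor in $J$.
The sets $I$ and $J$ are disjoint and independent.
Let $H_0=G$, $H_1=G-I$ and $H_2=G-(I\cup J)$.
By construction, every vertex of $H_j$ has at least $j$ earlier neighbors outside $H_j$.

Let $j\in\{0,1,2\}$, let $F$ be a nonempty induced subgraph of $H_j$, and let $v_i$ be the last vertex of $F$.
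Then $F$ is an induced subgraph of $G_i$, and every vertex of $F$ has at least $j$ neighbors in $V(G_i)\setminus V(F)$.
Each of these neighbors contributes at least $1$ to the degree and to the cost in $G_i$, and nothing in $F$. Hence $\deg_F v_i\le 5-j$, and for every vertex $v$ of the set $S=S_i\cap V(F)$ we have
\[
c_F(v,S)\le c_{G_i}(v,S_i)-j<9-j.
\]
Moreover, $S$ is nonempty because it contains $v_i$.
So $H_j$ is both $(5-j)$-degenerate and $(9-j)$-reducible, which proves the theorem.
\end{proof}

This completes the proof of Theorems~\ref{thm:planar} and~\ref{thm:main}. We close with the improved constant for planar graphs.

\begin{remark}\label{rem:five}
If $G$ is a planar graph with $n$ vertices, then $R_{10}(G)$ has diameter at most $5n$.
\end{remark}

\begin{proof}
By Lemma~\ref{lem:count}, $G$ is $9$-reducible, and by~\cite{thomassen} it has an independent set $I$ such that $G-I$ is $3$-degenerate.
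Apply steps 1 and 2 from the proof of Theorem~\ref{thm:main} to both colorings. It remains to join two $9$-colorings of $G-I$.
With nine colors, the induction in Lemma~\ref{lem:deg} works with three recolorings per vertex: the at most nine steps on the neighbors of $v$ fit into two blocks with at most five in each, and $3+5<9$.
Altogether, a vertex of $I$ is recolored at most four times and any other vertex at most $1+3+1=5$ times.
\end{proof}

\end{document}
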